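\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Discontinuous endomorphisms]{Discontinuous endomorphisms of the sheaf of holomorphic functions}
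\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected Stein manifold of any dimension. We prove that every $\C$-linear map $\cO(X)\to\cO(X)$ is induced by a $\C$-linear endomorphism of the sheaf $\cO_X$. Hence, in every positive dimension, the sheaf of all endomorphisms of $\cO_X$ is strictly larger than the sheaf $\cD^\infty_X$ of differential operators of infinite order, and Peetre's theorem has no holomorphic analogue without a continuity assumption. The main step is the vanishing
$$\Ext^j_{\C}(G,\cO_{\C^n})=0\qquad(j>0)$$
for arbitrary sheaves of vector spaces $G$ satisfying a countable family of topological conditions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Peetre \cite{P} proved in 1959--60 that a linear endomorphism of the sheaf of $C^\infty$-functions on a real manifold is locally a differential operator. His theorem assumes no continuity.

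On a complex manifold $X$, operators of finite order do not suffice, since the larger ring $\cD^\infty_X$ of \cite{SKK} also acts on $\cO_X$. Sato conjectured, and Ishimura \cite{I} proved in 1978, that $\cD_X^\infty$ is the sheaf of \emph{continuous} endomorphisms of $\cO_X$ (see \cite[Remark 6.9]{PS}). Prosmans and Schneiders \cite{PS} then showed that the higher topological extension sheaves of $\cO_X$ by itself vanish, and Ardakov and Ben-Bassat \cite{AB} studied the bounded endomorphisms in rigid analytic geometry.

All these results use a topology on $\cO_X$. They leave open the exact analogue of Peetre's theorem: is every $\C$-linear endomorphism of $\cO_X$ continuous, and hence a section of $\cD^\infty_X$? We know of no published answer. In several variables, such an endomorphism must respect every instance of Hartogs' phenomenon and of the edge of the wedge theorem, and one might expect this to force continuity.

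We show that the answer is negative in every dimension $\geq1$. In fact, locality imposes no condition at all on the action on global sections: on a connected Stein manifold, the map
$$\End_{\C}(\cO_X)\longrightarrow\End_\C\bigl(\cO(X)\bigr)$$
is surjective (Theorem \ref{thm:main}). For instance, some $\C$-linear endomorphism of $\cO_{\C^n}$ annihilates all polynomials and sends $e^{z_1}$ to $1$. On the other hand, the vanishing theorem of Prosmans and Schneiders remains true when the topology is forgotten:
$$\mathcal{E}xt^j_\C(\cO_X,\cO_X)=0\quad\text{for $j>0$.}$$

There are two sections. The first is analytic. We consider families of analytic functionals depending on a large parameter $\tau$, modulo exponentially small terms. We show that a non-zero class has an average of Heisenberg translates which is non-zero and solves the differential equations of a Gaussian $e^{\tau q}$. The reason is that such families are well approximated in subspaces of dimension $O(\tau^n)$. This dimension count is an analytic relative of Bernstein's inequality \cite{B}. We combine it with contact points of paraboloids and Alexandrov's theorem, as in the theory of viscosity solutions \cite{CIL}, and with von Neumann's Gaussian projector \cite{N}.

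In the second section we identify the Gaussian classes with topological cohomology classes. This gives the vanishing of $\Ext^j(G,\cO)$ under countably many conditions on $G$. Countability allows us to reach sheaves as large as $\cO$ itself, by a transfinite argument of the type of Eklof's lemma \cite{E}, although the coefficient field is uncountable. The results on endomorphisms follow.

\section{Asymptotic eigenvectors}

All sheaves are sheaves of $\C$-vector spaces. The functors $\Hom$, $\Ext$ and $\otimes$ are taken over $\C$, without topology. We follow the notation of \cite{KS}: for a locally closed set $Y$, $G_Y$ is the extension by zero of $G|_Y$. We fix $n\geq1$ and write $\cO=\cO_{\C^n}$. A \emph{quadratic polynomial} is a holomorphic polynomial of degree at most $2$.

\subsection{Review on analytic functionals}\label{sec:review}

A sheaf on $\C^n$ is \emph{countably generated} if it is a quotient of a countable sum of sheaves $\C_B$, with $B$ an open ball. Such a sum is contained in a constant sheaf of countable rank. Any subsheaf of the latter is generated by its sections on rational balls, and these form spaces of countable dimension. Hence subsheaves of countably generated sheaves are countably generated, and a countably generated sheaf $G$ has a resolution
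$$\cdots\to P_1\to P_0\to G\to0,\qquad P_p=\bigoplus_{i\in I_p}\C_{B_{p,i}},\quad I_p\subset\N.$$
The differentials are scalar matrices with finite columns, whose non-zero entries correspond to inclusions of balls. Set
$$F^p=\Hom(P_p,\cO)=\prod_i\cO(B_{p,i}),\qquad E_p=\bigoplus_i\cO(B_{p,i})'.$$
Since balls are Stein, the complex of Fr\'echet spaces $F^\bullet$ computes $\Ext^\bullet(G,\cO)$. Its topological dual is $E_\bullet$, whose differential we denote by $d$. We fix such a complex in this section.

We regard each $\cO(B)'$ as a subspace of $\cO(\C^n)'$. For a closed ball $K$, put
$$\|\mu\|_K=\sup\{|\mu(f)|\,;\,f\in\cO(\C^n),\ \sup\nolimits_K|f|\leq1\}\in[0,\infty].$$
For $k\geq1$, let $K_{i,k}$ be the closed ball concentric with $B_{p,i}$, with radius multiplied by $k/(k+1)$. For $c=(c_i)\in E_p$, put $\|c\|_k=\sum_i\|c_i\|_{K_{i,k}}$ if $c_i=0$ for all $i>k$, and $\|c\|_k=\infty$ otherwise. These norms decrease with $k$, and are dual to a fundamental system of seminorms of $F^p$. Thus $E_p$ is the union of the Banach spaces $E_{p,k}=\{\|c\|_k<\infty\}$. Each of the operators $d$, $z_j$, $\partial_j$ maps any of these Banach spaces boundedly into another one. Here $(\partial_j\mu)(f)=-\mu(\partial f/\partial z_j)$.

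Let $V=\C^n\times\C^n$ and $\tau\geq1$. For $w=(a,b)\in V$, define an operator $W_w$ on $\cO(\C^n)'$ by
$$(W_w\mu)(f)=\mu\bigl(z\mapsto e^{\tau(b\cdot z-a\cdot b/2)}f(z-a)\bigr).$$
It acts componentwise on direct sums and commutes with $d$. We have
\begin{equation}\label{eq:heis}
W_wW_{w'}=e^{\tau\sigma(w,w')}W_{w+w'},\qquad\sigma(w,w')=\tfrac12(a\cdot b'-a'\cdot b),
\end{equation}
and the derivative of $t\mapsto W_{tw}$ at $0$ is $\tau Z_w$, where $Z_w=\tau^{-1}a\cdot\partial+b\cdot z$.

\begin{lem}\label{lem:basic}
Fix $p$ and $k$.
\begin{enumerate}[{\rm(i)}]
\item There are $\rho,C>0$ such that, for $|w|\leq\rho$ and all $\tau$, the operator $W_w\colon E_{p,k}\to E_{p,k+1}$ has norm at most $e^{C\tau|w|}$ and is holomorphic in $w$.
\item For each $M>0$ there is $C$ such that, for all $\tau$, the unit ball of $E_{p,k}$ lies within $\|\cdot\|_{k+1}$-distance $e^{-M\tau}$ of a subspace of $E_{p,k+1}$ of dimension at most $C\tau^n$.
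\end{enumerate}
\end{lem}
\begin{proof}
For (i), choose $\rho\leq1$ so that the $2\rho$-neighborhood of $K_{i,k}$ lies in $K_{i,k+1}$ for all $i\leq k$. For (ii), compose $c_i$ with the Taylor truncation of order $m$ at the center of $B_{p,i}$. The error is $O(\theta^m)$ for some $\theta<1$, and the results lie in a space of dimension $O(m^n)$. Take $m$ proportional to $\tau$.
\end{proof}

\subsection{Scales}

A \emph{scale} is a family of real numbers $\tau_\nu\geq1$ together with an ultrafilter on its index set along which $\tau_\nu\to\infty$. Limits and the symbol $o(\cdot)$ refer to this ultrafilter, and ``for most $\nu$'' means on a member of it. We often omit $\nu$. The following terminology is that of asymptotic numbers (cf.\ \cite{LR}).

Let $E$ be the dual of a Fr\'echet space, with dual norms $\|\cdot\|_k$ as above. For a family $c=(c_\nu)$ in $E$, put
$$\ord c=\inf_k\,\lim\tau^{-1}\log\|c\|_k.$$
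We call $c$ \emph{moderate} if $\ord c<\infty$, and \emph{small} if $\ord c<0$. We denote by $\widehat E$ the quotient of the moderate families by the small ones.

On $E_p$ we also use the seminorms, decreasing in $k$,
$$N_{k,\tau}(c)=\inf_{b\in E_{p+1}}\bigl(\|c-db\|_k+e^{-k\tau}\|b\|_k\bigr)\leq\|c\|_k,$$
and for a family $c$ we put
$$\val c=\inf_k\,\lim\tau^{-1}\log N_{k,\tau}(c).$$
Then $\val(c+c')\leq\max(\val c,\val c')$. Moreover $\val c<0$ if and only if $c-db$ is small for some moderate $b$. In particular, a cycle $c$ of $\widehat E_\bullet$ has non-zero homology class if and only if $\val c\geq0$.

For a quadratic polynomial $q$, put $D^q_j=\tau^{-1}\partial_j-\partial q/\partial z_j$.

\begin{thm}\label{thm:eigen}
Let $c$ be a moderate family in $E_p$ with $\val c>-\infty$. For every sufficiently small $\eps>0$, there are a quadratic polynomial $q$ and complex measures $m_\nu$ on $\{|w|\leq\eps\}$, of total variation at most $1$, such that the moderate family $v=\int W_wc\,dm(w)$ satisfies
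$$\val v\geq\val c-\eps\qquad\text{and}\qquad\val(D^q_jv)<\val v\quad(1\leq j\leq n).$$
\end{thm}

The proof occupies the rest of this section. The letter $C$ denotes constants independent of $\nu$, and estimates are understood for most $\nu$.

\subsection{Contact points}

Let $\langle\cdot,\cdot\rangle$ be the real Euclidean product of $V\simeq\R^{4n}$, and write $\Re\sigma(u,w)=\langle u,Jw\rangle$. The map $J$ is skew-symmetric and invertible, and has norm $1/2$.

Choose $k_0$ with $\|c\|_{k_0}\leq e^{C\tau}$, and $\rho\leq1$ as in Lemma \ref{lem:basic} (i) for both $k_0$ and $k_0+2$. For $k\geq k_0+3$ and $|w|\leq\rho$, put
$$\Psi_{k,\nu}(w)=\tau^{-1}\log N_{k,\tau}(W_wc).$$
These functions are bounded above by a constant $C_0$. Fix $r=\min(\eps,\rho)/10$ and $A\geq1$ with $Ar^2\geq C_0+1-\val c$. For $|\zeta|\leq1$, put
\begin{equation}\label{eq:theta}
\Theta_{k,\nu}(\zeta)=\max_{|w|\leq\rho}\bigl(\Psi_{k,\nu}(w)-A|w|^2+2A\langle w,\zeta\rangle\bigr).
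\end{equation}
These functions are convex and uniformly Lipschitz. Hence they converge uniformly in $\zeta$ to functions $\Theta_k\geq\val c$, and the $\Theta_k$ decrease uniformly to a convex function $\Theta\geq\val c$.

Let $k(\nu)$ be the largest $k\leq\tau_\nu$ with $\sup|\Theta_{k,\nu}-\Theta_k|\leq1/k$. Then $k(\nu)\to\infty$. We write $N$, $\Psi_\nu$, $\Theta_\nu$ for $N_{k(\nu),\tau}$, $\Psi_{k(\nu),\nu}$, $\Theta_{k(\nu),\nu}$. Thus $\Theta_\nu\to\Theta$ uniformly, and every family $v$ satisfies
\begin{equation}\label{eq:lower}
\val v\geq\lim\tau^{-1}\log N(v).
\end{equation}

For $|\zeta|\leq r$, choose a point $w=w_\nu(\zeta)$ realizing the maximum $\Theta_\nu(\zeta)$. Then $2Aw$ is a subgradient of $\Theta_\nu$ at $\zeta$, and
\begin{equation}\label{eq:contact}
\Psi_\nu(u)\leq\Psi_\nu(w)-A|w-\zeta|^2+A|u-\zeta|^2\qquad(|u|\leq\rho).
\end{equation}
Since $\Psi_\nu(w)-A|w-\zeta|^2+A|\zeta|^2=\Theta_\nu(\zeta)\geq\val c-1$, we have $|w-\zeta|\leq2r$ and $|\Psi_\nu(w)|\leq C$. Define
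$$p_\pm(\zeta,w)=2A(w-\zeta)\pm Jw.$$
The map $(\zeta,w)\mapsto(p_+,p_-)$ is a linear automorphism of $V\times V$.

\begin{lem}\label{lem:count}
Each of the two sets $\{p_\pm(\zeta,w_\nu(\zeta))\,;\,|\zeta|\leq r\}$ is covered by at most $C\tau^n$ balls of radius $C\tau^{-1/2}$.
\end{lem}
\begin{proof}
Fix the sign. For $w=w_\nu(\zeta)$, write $w=y+y'$ with $y=(4A\pm J)^{-1}p_\pm$. Then $|y|\leq2r$ and $|y'|\leq5r$. Consider the real quadratic function
$$\Gamma(u)=\Psi_\nu(w)-A|w-\zeta|^2+A|u+y'-\zeta|^2\pm\langle u,Jy'\rangle.$$
Its gradient at $y$ is $p_\pm\mp Jy=4Ay$. Therefore
$$\Gamma(u)=\gamma+2A|u|^2-A|u-y|^2,\qquad|\gamma|\leq C.$$
Let $|u|\leq2r$. By \eqref{eq:heis} and \eqref{eq:contact}, $e^{\tau\Gamma(u)}$ bounds $N(W_uW_{y'}c)$ for the sign $+$, and $N(W_{y'}W_uc)$ for the sign $-$. Equality holds at $u=y$.

Take $\zeta_1,\dots,\zeta_m$ such that the corresponding points $y_i$ are $R\tau^{-1/2}$-separated, where $R$ is a large constant. It is enough to prove $m\leq C\tau^n$. Clearly $m\leq C\tau^{2n}$. By the Hahn--Banach theorem there are linear forms $\ell_i$ on $E_{p,k_0+3}$ with $|\ell_i|\leq N$ and $\ell_i(W_{w_i}c)=N(W_{w_i}c)$. Put
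$$a_{ij}=e^{-\tau(\gamma_j+2A|y_i|^2)}\cdot
\begin{cases}\ell_i(W_{y_i}W_{y'_j}c)&\text{for the sign $+$,}\\
\ell_j(W_{y'_j}W_{y_i}c)&\text{for the sign $-$.}\end{cases}$$
Then $|a_{ii}|=1$ and $|a_{ij}|\leq e^{-A\tau|y_i-y_j|^2}$. For $R$ large, depending only on $n$, we have $\sum_{j\neq i}|a_{ij}|\leq1/2$. Hence every matrix whose entries are within $1/(4m)$ of the $a_{ij}$ is invertible.

On the other hand, up to transposition, $(a_{ij})$ is obtained by evaluating linear forms of norm at most $e^{C\tau}$ on $E_{p,k_0+2}$ at vectors of norm at most $e^{C\tau}$ in $E_{p,k_0+1}$. By Lemma \ref{lem:basic} (ii), its entries are within $e^{-\tau}$ of those of a matrix of rank at most $C\tau^n$. Thus $m\leq C\tau^n$.
\end{proof}

Where $\Theta$ is differentiable, put $w(\zeta)=\nabla\Theta(\zeta)/2A$ and
$$\pi(\zeta)=(\pi_+(\zeta),\pi_-(\zeta)),\qquad\pi_\pm(\zeta)=p_\pm(\zeta,w(\zeta)).$$
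By Alexandrov's theorem \cite[Theorem 13.51]{RW}, for almost every $\zeta_0$ there is a symmetric endomorphism $S$ of the real space $V$ such that, with $w_0=w(\zeta_0)$ and $\eta\to0$,
\begin{equation}\label{eq:alex}
\begin{aligned}
w(\zeta_0+\eta)&=w_0+S\eta+o(|\eta|),\\
\Theta(\zeta_0+\eta)&=\Theta(\zeta_0)+2A\langle w_0,\eta\rangle+A\langle S\eta,\eta\rangle+o(|\eta|^2).
\end{aligned}
\end{equation}
The derivative of $\pi_\pm$ at such a point is $\pi'_\pm=2A(S-1)\pm JS$, and $\pi'=(\pi'_+,\pi'_-)$ is injective.

\begin{prop}\label{prop:split}
For almost every $\zeta_0$ with $|\zeta_0|<r$, we have $V=\Ker\pi'_-\oplus\Ker\pi'_+$.
\end{prop}
\begin{proof}
Put the mass $\tau^{-n}$ at the center of each ball of Lemma \ref{lem:count}. We obtain measures $\mu_{\pm,\nu}$ of bounded mass on a fixed compact set. Let $\mu_\pm$ be their weak limits and $\mu=\mu_+\times\mu_-$. Let $\kappa$ be the image under $\pi$ of Lebesgue measure on $\{|\zeta|<r\}$.

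We first show that $\kappa\leq C\mu$. Let $K\subset\{|\zeta|<r\}$ be a compact set of points of differentiability of $\Theta$. A limit of subgradients is a subgradient. Hence $w$ is continuous on $K$, and $w_\nu\to w$ uniformly on $K$. Let $U$ be a closed neighborhood of $\pi(K)$. Since $\zeta$ is a linear function of $(p_+,p_-)$, the set $K$ is covered by balls of radius $C\tau^{-1/2}$, one for each pair of centers lying in $U$. Each has volume $C\tau^{-2n}$, so that
$$\operatorname{vol}K\leq C(\mu_{+,\nu}\times\mu_{-,\nu})(U).$$
Passing to the limit and shrinking $U$ gives $\operatorname{vol}K\leq C\mu(\pi(K))$. The claim follows by inner regularity.

Write $\kappa=f\mu$. Let $D_s$ be the product of the closed balls of radius $s$ centered at $\pi_\pm(\zeta_0)$. The Besicovitch differentiation theorem applies to the balls of any norm \cite[2.8.18, 2.9.9]{F}. Thus, for almost every $\zeta_0$, the point $\pi(\zeta_0)$ is a Lebesgue point of $f$ with $f(\pi(\zeta_0))>0$. The normalized restrictions of $\kappa$ and $\mu$ to $D_s$ then differ in total variation by a quantity tending to $0$ with $s$.

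Rescale $D_s$ to the product $D$ of two unit balls. The normalized restrictions of $\mu$ become product measures. By \eqref{eq:alex}, and because $\zeta$ is a linear function of $\pi(\zeta)$, those of $\kappa$ converge weakly to normalized Lebesgue measure on $\pi'(V)\cap D$. This limit is therefore a product measure, and its support is a product set containing $0$. Hence $\pi'(V)$ is a product of two subspaces of $V$, which is the assertion.
\end{proof}

\subsection{A Lagrangian subspace}

Fix $\zeta_0$ as in Proposition \ref{prop:split}, with $A|\zeta_0|^2\leq\eps/2$. Put $g_0=2A(w_0-\zeta_0)$ and
\begin{align*}
\psi_0&=\Theta(\zeta_0)+A|w_0|^2-2A\langle w_0,\zeta_0\rangle\ \geq\ \val c-\eps/2,\\
\Psi(w)&=\min_{|\zeta|\leq1}\bigl(\Theta(\zeta)+A|w|^2-2A\langle w,\zeta\rangle\bigr),\\
\Phi(u)&=\Psi(w_0+u)-\psi_0-\langle g_0,u\rangle.
\end{align*}
The function $\Psi$ is continuous, and \eqref{eq:theta} gives
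\begin{equation}\label{eq:major}
\Psi_{k,\nu}\leq\Psi+\sup|\Theta_{k,\nu}-\Theta|.
\end{equation}

\begin{prop}\label{prop:lag}
There is a non-empty open set of Lagrangian subspaces $L$ of $(V,\Re\sigma)$ with the following property: for some $A'>0$,
$$\Phi(u+iy)\leq A'|y|^2\quad\text{for all sufficiently small $u,y\in L$.}$$
\end{prop}
\begin{proof}
Taking $\zeta=\zeta_0$ and $\zeta=\zeta_0+\eta$ in the definition of $\Psi$, we obtain
\begin{equation}\label{eq:Phi}
\Phi(u)\leq A|u|^2,\qquad\Phi(u)\leq A\,Q(u,\eta)+o(|\eta|^2),
\end{equation}
where $Q(u,\eta)=|u|^2-2\langle u,\eta\rangle+\langle S\eta,\eta\rangle$. Consider the open cone
$$\Omega=\{u\,;\,Q(u,\eta)<0\text{ for some }\eta\}.$$
We shall find a Lagrangian subspace contained in $\Omega\cup\{0\}$.

Put $L_\pm=S(\Ker\pi'_\mp)$. For $\eta_\pm\in\Ker\pi'_\mp$ and $u_\pm=S\eta_\pm$, we have
$$2A(u_\pm-\eta_\pm)=\pm Ju_\pm.$$
In particular, $S$ is injective on both kernels. The form $\langle(S-1)\eta,S\tilde\eta\rangle$ is symmetric and $J$ is skew, so $L_+$ and $L_-$ are isotropic. Their dimensions add up to $4n$, so they are Lagrangian. For $\eta=\eta_++\eta_-$ and $u=S\eta=u_++u_-$, we get
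$$A\,Q(u,\eta)=A\langle u-\eta,u\rangle=\langle Ju_+,u_-\rangle.$$
Moreover, every $u$ outside $L_++L_-=S(V)=(\Ker S)^\perp$ lies in $\Omega$: take $\eta\in\Ker S$ with $\langle u,\eta\rangle$ large.

Choose a real symplectic basis $(e_i,f_i)_{i\leq2n}$, with $\langle Je_i,f_j\rangle=\delta_{ij}$, such that $L_+$ is spanned by the $e_i$, and $L_-$ by $e_1,\dots,e_m,f_{m+1},\dots,f_{2n}$. The vectors $f_i$ ($i\leq m$) and $e_i-f_i$ ($i>m$) span a Lagrangian subspace contained in $\Omega\cup\{0\}$.

The condition $L\subset\Omega\cup\{0\}$ is open. Suppose that it holds. For small $\theta>0$, the closed cone $\{u+iy\,;\,u,y\in L,\ |y|\leq\theta|u|\}$ is contained in $\Omega\cup\{0\}$. By compactness, a finite set of vectors $\eta$ suffices to make $Q$ uniformly negative on the unit vectors of this cone. By homogeneity and \eqref{eq:Phi}, $\Phi\leq0$ on this cone near $0$. For $|y|\geq\theta|u|$, the first inequality of \eqref{eq:Phi} gives the result.
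\end{proof}

\subsection{Gaussian averages}

We now finish the proof of Theorem \ref{thm:eigen}.

\medskip\noindent
(a) \emph{Coordinates.} The Lagrangian subspaces with $L\cap iL\neq0$ form a proper real analytic subset of the Lagrangian Grassmannian, since $\{b=\bar a\}$ is not one of them. We can therefore choose $L$ in Proposition \ref{prop:lag} with $V=L\oplus iL$. Then $-i\sigma|_L$ is a real symplectic form. Choose real coordinates $u=(u',u'')\in\R^n\times\R^n$ on $L$, and extend them complex linearly to $V$, so that
$$\sigma(u,\tilde u)=\tfrac i2(u'\cdot\tilde u''-u''\cdot\tilde u').$$
From now on, norms and dot products of $u$, $x$, $y$, $e$ refer to these coordinates. The complex Lagrangian subspace $\Lambda=\{e\,;\,e'=ie''\}$ satisfies
\begin{equation}\label{eq:Lambda}
\sigma(e,u)=-\tfrac12\,e\cdot u\qquad(e\in\Lambda,\ u\in V).
\end{equation}
Moving $L$ and its coordinates by a complex symplectic map close to the identity, we may assume that, in the original coordinates, $\Lambda=\{(a,-Ma)\}$ for a symmetric complex matrix $M$.

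Put $w_\nu=w_\nu(\zeta_0)$, so that $w_\nu\to w_0$ and $\Psi_\nu(w_\nu)\to\psi_0$. Let $\chi$ be the complex linear form on $V$ with real part $\langle g_0+Jw_0,\cdot\rangle$, and put
$$c(u)=e^{-\tau\chi(u)}W_uW_{w_\nu}c.$$
By \eqref{eq:heis}, \eqref{eq:major} and Proposition \ref{prop:lag}, for small $s\in(0,1)$ we have
\begin{equation}\label{eq:flat}
\tau^{-1}\log N_{k,\tau}\bigl(c(u+iy)\bigr)\leq\psi_0+A'|y|^2+\sup|\Theta_{k,\nu}-\Theta|+o(1),
\end{equation}
uniformly in $k\geq k_0+3$ and in real $u,y$ with $|u|,|y|\leq s$. For $x\in\R^{2n}$, put
$$g_x(u)=e^{\tau(-u\cdot u/4+ix\cdot u)},\qquad v_x=\int_{u\in L,\ |u|\leq s}g_x(u)\,c(u)\,du.$$

\medskip\noindent
(b) \emph{The equations.} By \eqref{eq:heis}, we have
$$(Z_e-\chi(e))\,c(u)=\bigl(\tau^{-1}e\cdot\partial_u+\sigma(e,u)\bigr)c(u).$$
Let $e\in\Lambda$. Integration by parts and \eqref{eq:Lambda} show that $(Z_e-\chi(e)+ix\cdot e)v_x$ is an integral over the sphere $|u|=s$ of a bounded multiple of $g_xc(u)$. Apply \eqref{eq:flat} with $k$ fixed, and then let $k\to\infty$. For any family $x=(x_\nu)$ we obtain
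\begin{equation}\label{eq:eig}
\val\bigl((Z_e-\chi(e)+ix\cdot e)v_x\bigr)\leq\psi_0-s^2/4.
\end{equation}

\medskip\noindent
(c) \emph{Non-vanishing.} Choose a linear form $\ell$ with $|\ell|\leq N$ and $\ell(c(0))=N(c(0))=e^{\tau(\psi_0+o(1))}$. The holomorphic function $F(u)=\ell(c(u))/N(c(0))$ satisfies $F(0)=1$. By \eqref{eq:flat} with $k=k(\nu)$,
$$|F(u+iy)|\leq e^{\tau(A'|y|^2+o(1))}.$$
Put $I(x)=\int_{|u|\leq s}g_xF\,du=\ell(v_x)/N(c(0))$.

By Cauchy's inequalities, the gradient of $g_0F$ is at most $e^{o(\tau)}$ for $|u|\leq\tau^{-1/2}$; here $g_0$ denotes $g_x$ at $x=0$. Fix $\delta>0$, and let $\varphi$ be a standard mollifier of radius $e^{-\delta\tau}$. The $L^1$-norm of its Fourier transform is $Ce^{2n\delta\tau}$, whence
$$\tfrac12\leq\Bigl|\int g_0F\varphi\,du\Bigr|\leq Ce^{2n\delta\tau}\sup_x|I(x)|.$$
As $\delta$ is arbitrary, $\lim\tau^{-1}\log\sup|I|\geq0$.

For $|x|\geq A'+1/2$, deform the ball of integration, keeping its boundary fixed, to the contour $u+iy$ with $y=(s^2-|u|^2)x/|x|$. On this contour,
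$$\tau^{-1}\log|g_xF|\leq-\tfrac14|u|^2+(A'+\tfrac14)|y|^2-|x||y|+o(1)\leq-\tfrac14s^2+o(1).$$
Hence $\sup|I|$ is attained at a point $x_\nu$ with $|x_\nu|\leq A'+1/2$. For this family, \eqref{eq:lower} gives $\val v_x\geq\psi_0$.

\medskip\noindent
(d) \emph{Conclusion.} For $e=(a,-Ma)$, write $\chi(e)-ix_\nu\cdot e=a\cdot\beta_\nu$. The family $\beta_\nu\in\C^n$ is bounded. Let $\beta$ be its limit, and put
$$q(z)=\tfrac12z\cdot Mz+\beta\cdot z,\qquad v'=W_{(0,\beta-\beta_\nu)}v_x=e^{\tau(\beta-\beta_\nu)\cdot z}v_x.$$
This multiplication commutes with $d$ and changes each norm $\|\cdot\|_k$ by a factor $e^{o(\tau)}$, so it preserves $\val$. By \eqref{eq:eig},
$$\val v'\geq\psi_0,\qquad\val(D^q_jv')\leq\psi_0-s^2/4.$$
By \eqref{eq:heis}, $v'$ is the integral of $W_wc$ against a measure of total variation at most $e^{Cs\tau}$, supported in $\{|w|\leq3r+Cs\}$, with $C$ independent of $s$. Take $Cs\leq\eps/2$ and $v=e^{-Cs\tau}v'$. This proves Theorem \ref{thm:eigen}.\qed

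\section{Morphisms to the sheaf of holomorphic functions}

\subsection{Pseudoconvex sheaves}

\begin{defn}
A \emph{test set} is a set $\Sigma=\{z\in\C^n\,;\,|z|<m,\ \Re q(z)\geq0\}$, where $m\in\N$ and $q$ is a quadratic polynomial with coefficients in $\mathbb Q(i)$. A sheaf $G$ on $\C^n$ is \emph{pseudoconvex} if $H^j_c(\Sigma;G)=0$ for all test sets $\Sigma$ and all $j<n$.
\end{defn}

There are countably many test sets. Cohomology with compact supports commutes with filtrant inductive limits, so these limits preserve pseudoconvexity.

\begin{lem}\label{lem:allq}
If $G$ is pseudoconvex, then $H^j_c(\{\Re q\geq0\};G)=0$ for $j<n$ and for every quadratic polynomial $q$.
\end{lem}
\begin{proof}
Choose $q_m$ with coefficients in $\mathbb Q(i)$ such that $|q_m-q-4^{-m}|\leq4^{-m}/2$ for $|z|<m$. On this ball, $\Re q_m\geq\Re q_{m+1}\geq\Re q$. The corresponding sheaves $\C_{\Sigma_m}$ form an inductive system with limit $\C_{\{\Re q\geq0\}}$.
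\end{proof}

\begin{prop}\label{prop:examples}
Let $U\subset\C^n$ be a pseudoconvex open set.
\begin{enumerate}[{\rm(i)}]
\item The sheaves $\cO_U$ and $\C_U$ are pseudoconvex.
\item If $U$ is connected, the evaluation morphism $\cO(U)\otimes\C_U\to\cO_U$ is injective and its cokernel is pseudoconvex.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We have $\Sigma\cap U=U_1\setminus U_0$, where $U_1=U\cap\{|z|<m\}$ and $U_0=U_1\cap\{|e^q|<1\}$. Both sets are Stein, and $\cO(U_1)$ is dense in $\cO(U_0)$ \cite[\S4.3]{H}. By Serre duality \cite{Se}, $H^j_c(U_i;\cO)$ vanishes for $j\neq n$ and equals $\cO(U_i)'$ for $j=n$. Since $\cO(U_0)'\to\cO(U_1)'$ is injective, $\cO_U$ is pseudoconvex. The holomorphic de Rham resolution then shows that $\C_U$ is pseudoconvex, and that
\begin{equation}\label{eq:inj}
H^n_c(\Sigma;\C_U)\to H^n_c(\Sigma;\cO_U)\quad\text{is injective.}
\end{equation}

(ii) Injectivity follows from analytic continuation. Exhaust $U$ by relatively compact pseudoconvex open sets $U'$. By (i), it is enough to show that $\cO(U)\otimes H^n_c(\Sigma;\C_{U'})\to H^n_c(\Sigma;\cO_{U'})$ is injective.

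Let $\sum_{i\leq l}f_i\otimes t_i$ be in the kernel, with the $f_i$ linearly independent. By compactness, for some $k$ their $k$-jets are linearly independent at every point of $U'$. Thus the vectors $(\partial^\alpha f_i)_i$, $|\alpha|\leq k$, generate $\cO^l$ on $U'$. By Cartan's Theorem B there are differential operators $Q_j$ on $U'$ with $Q_jf_i=\delta_{ij}$. They act on $\cO_{U'}$. Applying $Q_j$ and using \eqref{eq:inj} for $U'$, we get $t_j=0$.
\end{proof}

\subsection{The link with cohomology with compact supports}

In this subsection and the next, $G$ is pseudoconvex and countably generated, and $E_\bullet$ is associated with $G$ as in \S\ref{sec:review}.

Fix a scale. Let $\cS$ be the quotient of the sheaf of locally moderate families of distributions on $\C^n$ by the subsheaf of locally small ones. Here ``locally'' means after multiplication by any test function, the norms being those of $\mathcal E'(\C^n)$. All three sheaves are $C^\infty$-modules. Hence the functor $\Gamma_c(\C^n;\,\cdot\otimes\cS)$ is exact and commutes with direct sums, and $\Gamma_c(B;\cS)=\widehat{\mathcal E'(B)}$. We write $\cS^{a,b}$ for the $(a,b)$-forms with coefficients in $\cS$.

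The transpose of the Dolbeault resolution on a ball is the exact sequence
$$0\to\mathcal E'^{\,0,0}(B)\to\cdots\to\mathcal E'^{\,0,n}(B)\to\cO(B)'\to0.$$
By the open mapping and Hahn--Banach theorems, an equicontinuous set of cycles has an equicontinuous set of primitives. The sequence therefore remains exact for moderate families and for small families. Using the resolution $P_\bullet$, we obtain isomorphisms compatible with $z_j$ and $\partial_j$:
\begin{equation}\label{eq:dolb}
H_p(\widehat E_\bullet)\simeq H^{n-p}\bigl(\Gamma_c(\C^n;G\otimes\cS^{0,\bullet}),\bar\partial\bigr).
\end{equation}
In particular, $H_p(\widehat E_\bullet)=0$ for $p>n$.

Let $q$ be a quadratic polynomial. For $s\in\R$, put
$$Y_s=\{\Re q\geq-s\},\qquad T_s=H^n_c(Y_s;G).$$
For $t\in T_{s'}$ and $s\leq s'$, we denote by $t|_s\in T_s$ the restriction of $t$. Every element of $T_s$ is such a restriction for some $s'>s$.

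Let $\K$ be the space of moderate families of complex numbers. Let $\cK\subset\cS$ be the image of the constant sheaf with stalk $\K$ under $\lambda\mapsto\lambda e^{\tau q}$. Its stalk at $z$ is $\K/\{\lambda\,;\,\ord\lambda+\Re q(z)<0\}$. An element $\lambda$ with $\ord\lambda\leq s$ defines a morphism $\C_{Y_s}\to\cK$. We denote by $t\otimes\lambda\in H^n_c(\C^n;G\otimes\cK)$ the resulting image of $t\in T_s$.

\begin{lem}\label{lem:K}
\begin{enumerate}[{\rm(i)}]
\item The complex $\cS^{\bullet,\bullet}$ with differential $\bar\partial+\tau\sum_jdz_j\wedge D_j^q$ is a resolution of $\cK$.
\item $H^j_c(\C^n;G\otimes\cK)=0$ for $j<n$.
\item Every element of $H^n_c(\C^n;G\otimes\cK)$ is a finite sum $\sum t_i\otimes\lambda_i$ with $t_i\in T_{s_i}$ and $\ord\lambda_i<s_i$. Such a sum is non-zero if and only if there are $s\in\R$ and a linear form $\ell$ on $T_s$ with
\begin{equation}\label{eq:crit}
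\ord\Bigl(\sum_{s_i\geq s}\ell(t_i|_s)\,\lambda_i\Bigr)\geq s.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(i) Multiplication by $e^{\tau(q-q(z))}$ is an automorphism of the stalk $\cS_z$. It conjugates the differential to the ordinary de Rham differential. The usual homotopy for compactly supported smooth forms on a cube is bounded in each $C^k$-norm on each smaller cube. Its transpose therefore preserves moderate and small families, and gives the Poincar\'e lemma for $\cS_z$.

(ii) A finite-dimensional subspace of $\K$ has a basis $(\lambda_i)$ adapted to the filtration by $\ord$. Its image in $\cK$ is $\bigoplus_i\C_{Y_{\ord\lambda_i}}$, where $Y_{-\infty}=\varnothing$. The sheaf $\cK$ is the filtrant union of these images, so Lemma \ref{lem:allq} applies.

(iii) The first assertion follows from the same description. A linear form $\phi$ on $\K$ which vanishes on $\{\ord<s\}$ defines a morphism $\cK\to\C_{Y_s}$. It sends $\sum t_i\otimes\lambda_i$ to $\sum_{s_i\geq s}\phi(\lambda_i)\,t_i|_s$. Each projection of a sum $\bigoplus_i\C_{Y_{\ord\lambda_i}}$ as in (ii) is the restriction of such a morphism. Hence a class is non-zero if and only if some triple $(s,\phi,\ell)$ gives a non-zero number, and this is equivalent to \eqref{eq:crit}.
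\end{proof}

For $t\in T_s$, choose a compactly supported smooth $n$-form with coefficients in $G$ whose germ along $Y_s$ is closed and represents $t$. Lift its $(0,n)$-part to a compactly supported form with coefficients in $P_0$. Integration against holomorphic $n$-forms turns this lift into an element $\gamma(t)\in E_0$. This choice does not involve the scale.

\begin{prop}\label{prop:link}
For every scale, the following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item $H_p(\widehat E_\bullet)=0$ for $p>0$.
\item For every $q$, there is an isomorphism of $H^n_c(\C^n;G\otimes\cK)$ onto the common kernel of $D^q_1,\dots,D^q_n$ in $H_0(\widehat E_\bullet)$. It sends $t\otimes\lambda$ to the class of $\lambda e^{\tau q}\gamma(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $H_{p'}(\widehat E_\bullet)=0$ for all $p'>p$. Filter $\Gamma_c(\C^n;G\otimes\cS^{\bullet,\bullet})$ by the holomorphic degree. By \eqref{eq:dolb} and Lemma \ref{lem:K} (i), the projection to $(0,\bullet)$-forms induces an isomorphism
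\begin{equation}\label{eq:edge}
H_c^{n-p}(\C^n;G\otimes\cK)\xrightarrow{\ \sim\ }\bigcap_j\Ker\bigl(D_j^q\,;\,H_p(\widehat E_\bullet)\bigr).
\end{equation}
For $p=0$, this shows that (i) implies (ii).

Suppose that (i) fails, and take the largest $p>0$ with $H_p(\widehat E_\bullet)\neq0$. There is a moderate family $c$ with $\val c\geq0$ and $\|dc\|_k\leq e^{-\delta\tau}$ for some $k$ and $\delta>0$. Let $q$ and $v$ be given by Theorem \ref{thm:eigen}. Then $\val v\geq-\eps$, and $\ord(dv)\leq-\delta+C\eps$ by Lemma \ref{lem:basic} (i), with $C$ independent of $\eps$. For small $\eps$, the family $e^{-\tau\val v}v$ is thus a cycle of $\widehat E_\bullet$. Its class is non-zero and is killed by all $D^q_j$. This contradicts \eqref{eq:edge} and Lemma \ref{lem:K} (ii).
\end{proof}

\subsection{Uniform estimates}

\begin{lem}\label{lem:A}
For every $k$ there are $k'$ and $\tau_0$ such that, for $\tau\geq\tau_0$ and $b\in E_1$,
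$$\|b\|_k\leq e^{k\tau}\ \text{ and }\ \|db\|_k\leq e^{-\tau/2}\quad\Longrightarrow\quad N_{k',\tau}(b)\leq e^{-\tau/4}.$$
\end{lem}
\begin{proof}
Otherwise, take a counterexample $(\tau_\nu,b_\nu)$ with $k'=\tau_0=\nu$ for each $\nu\geq1$, and a non-principal ultrafilter on $\N$. Then $e^{\tau/4}b$ is a cycle of $\widehat E_1$ with $\val(e^{\tau/4}b)\geq0$, contrary to Proposition \ref{prop:link} (i).
\end{proof}

The next estimate rests on the fact that the spaces $T_s$ do not depend on the scale.

\begin{lem}\label{lem:B}
For every $k$ there is $k_1$ with the following property. For every $l$ there are $M\geq2$ and $\tau_0$ such that, for $\tau\geq\tau_0$ and $c\in E_0$ with $\|c\|_k\leq1$,
$$N_{l,M\tau}(c)\leq e^{-M\tau}\quad\Longrightarrow\quad N_{k_1,\tau}(c)\leq e^{-\tau}.$$
\end{lem}
\begin{proof}
(a) Choose $\rho$ such that $W_w\colon E_{0,k}\to E_{0,k+1}$ has norm at most $e^\tau$ for $|w|\leq\rho$. We first show that for every $l$ there are $M\geq2$ and $l'$ such that $\|c\|_k\leq1$ and $N_{l,M\tau}(c)\leq e^{-M\tau}$ imply
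\begin{equation}\label{eq:tiny}
N_{l',\tau}(W_wc)\leq e^{-4\tau}\qquad\text{for }|w|\leq\rho/2.
\end{equation}
Choose $b$ with $\|c-db\|_l\leq2e^{-M\tau}$ and $\|b\|_l\leq2e^{(l-1)M\tau}$. Let $l'\geq\max(lM,k+1)$. By Lemma \ref{lem:basic} (i), $N_{l',\tau}(W_wc)\leq4e^{(1-M)\tau}$ for $|w|\leq\rho'$, where $\rho'\leq\rho/2$ does not depend on $M$. The same quantity is at most $e^\tau$ for $|w|\leq\rho$. By the three circles theorem, it is at most $4e^{(1-\theta M)\tau}$ for $|w|\leq\rho/2$, where $\theta=\log2/\log(\rho/\rho')$. It suffices to take $\theta M\geq7$.

\medskip\noindent
(b) Suppose that no value $k_1=m$ works. By (a), for each $m$ there are an integer $l'$ and sequences $\tau_{m,\nu}\geq\nu$ and $c_{m,\nu}$ satisfying $\|c\|_k\leq1$, \eqref{eq:tiny} and $N_{m,\tau}(c)>e^{-\tau}$.

Fix a non-principal ultrafilter on $\N$. Each $m$ gives a scale, for which we write $\ord_m$ and $\val_m$. The iterated limit $\lim_m\lim_\nu$ gives a scale indexed by $\N\times\N$, for which we write $\ord$ and $\val$. We have $\val c\geq-1$.

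Apply Theorem \ref{thm:eigen} to this last scale, with $\eps\leq\min(1,\rho/2)$. We obtain $q$ and $v$ with $\val v\geq-2$. By \eqref{eq:tiny}, $\val_mv\leq-4$ for all $m$. After multiplying $v$ by $e^{a\tau}$ for a suitable $a\leq3$, we have
$$\val(D_j^qv)<0<\val v\quad\text{for all $j$,}\qquad\val_mv<0\quad\text{for all $m$.}$$
By Proposition \ref{prop:link} (ii) and Lemma \ref{lem:K} (iii), we have $\val(v-v')<0$ for a finite sum
$$v'=\sum_i\lambda_ie^{\tau q}\gamma(t_i),\qquad t_i\in T_{s_i},\quad\ord\lambda_i<s_i.$$
Then $\val v'>0$, so the class of $e^{-\delta\tau}v'$ is non-zero for small $\delta>0$. By \eqref{eq:crit}, there are $s$ and $\ell$ such that $\lambda=\sum_{s_i\geq s}\ell(t_i|_s)\lambda_i$ satisfies $\ord\lambda>s$.

All these inequalities are strict. Hence, for most $m$,
$$\ord_m\lambda_i<s_i,\qquad\ord_m\lambda>s,\qquad\val_m(v-v')<0.$$
Apply Lemma \ref{lem:K} (iii) and Proposition \ref{prop:link} (ii) to the $m$-th scale. The first two inequalities give $\val_mv'\geq0$. The third one, together with $\val_mv<0$, gives $\val_mv'<0$. This is a contradiction.
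\end{proof}

\begin{prop}\label{prop:countable}
If $G$ is pseudoconvex and countably generated, then $\Ext^1(G,\cO)=0$.
\end{prop}
\begin{proof}
We first show that $dE_1$ is weak-$*$ closed. Fix $k$, take $k_1$ as in Lemma \ref{lem:B}, and let $c\in dE_1$ satisfy $\|c\|_k\leq1$.

If $c=db$ with $b\in E_{1,l}$ and $l\geq2$, then $N_{l,\tau}(c)\leq e^{-l\tau}\|b\|_l\leq e^{-\tau}$ for large $\tau$. By Lemma \ref{lem:B},
\begin{equation}\label{eq:holder}
N_{k_1,\tau}(c)\leq e^{-\tau}
\end{equation}
for all large $\tau$. Now use the lemma with $l=k_1$: for $\tau\geq\tau_0$, the inequality \eqref{eq:holder} at $M\tau$ implies it at $\tau$. Hence \eqref{eq:holder} holds for all $\tau\geq\tau_0$, where $\tau_0$ is independent of $c$.

For each integer $\tau\geq\tau_0$, choose $b_\tau$ with
$$\|c-db_\tau\|_{k_1}\leq2e^{-\tau},\qquad\|b_\tau\|_{k_1}\leq2e^{(k_1-1)\tau}.$$
Lemma \ref{lem:A} applies to $b_{\tau+1}-b_\tau$ for all $\tau\geq\tau_1$, for some integer $\tau_1$. It gives $r_\tau$ with $dr_\tau=db_{\tau+1}-db_\tau$ and $\|r_\tau\|_{k'}\leq2e^{-\tau/4}$. Here $\tau_1$ and $k'\geq k_1$ are independent of $c$. Therefore
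$$c=d\Bigl(b_{\tau_1}+\sum_{\tau\geq\tau_1}r_\tau\Bigr),$$
and this primitive lies in a fixed ball of $E_{1,k'}$. That ball is weak-$*$ compact. Hence the intersection of $dE_1$ with each ball of each $E_{0,k}$ is weak-$*$ closed. By the Krein--\v Smulian theorem \cite[IV.6.4]{Sch}, $dE_1$ is weak-$*$ closed.

By the closed range theorem \cite[IV.7.7]{Sch}, the image of $F^0\to F^1$ is the annihilator of $\Ker(d\colon E_1\to E_0)$. By Lemma \ref{lem:A}, each element of this kernel is a limit, in some $E_{1,k'}$, of elements of $dE_2$. A cocycle of $F^1$ annihilates $dE_2$, hence this kernel. It is therefore a coboundary.
\end{proof}

\subsection{A vanishing theorem}

\begin{lem}\label{lem:reflect}
A non-zero pseudoconvex sheaf $G$ has a non-zero countably generated subsheaf $G'$ such that $G'$ and $G/G'$ are pseudoconvex.
\end{lem}
\begin{proof}
For a test set $\Sigma$ and a ball $B$, the set $\Sigma\cap B$ is semi-algebraic, so $H^j_c(\Sigma;\C_B)$ has finite dimension. Moreover $H^j_c(\Sigma;\cdot)=0$ for $j>2n$. The resolution of \S\ref{sec:review} then shows that $H^j_c(\Sigma;F)$ has countable dimension for every countably generated $F$.

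Start with a non-zero countably generated subsheaf $G^0$. The sheaf $G$ is the filtrant union of its countably generated subsheaves. Given $G^m$, we can therefore find a countably generated $G^{m+1}\supset G^m$ in which the kernels of all the maps $H^j_c(\Sigma;G^m)\to H^j_c(\Sigma;G)$ become zero. For $G'=\bigcup_mG^m$, all the maps $H^j_c(\Sigma;G')\to H^j_c(\Sigma;G)$ are injective. The long exact sequences give the result.
\end{proof}

\begin{thm}\label{thm:van}
For every pseudoconvex sheaf $G$ on $\C^n$, we have $\Ext^j(G,\cO)=0$ for all $j>0$.
\end{thm}
\begin{proof}
Let $0\to\cO\to F\to G\to0$ be exact. Consider the pairs $(G',s)$, where $G'\subset G$ is a subsheaf with $G/G'$ pseudoconvex and $s\colon G'\to F$ is a splitting over $G'$. The pair $(0,0)$ is one of them, and so is the union of a chain of them. By Zorn's lemma there is a maximal pair.

Suppose that $G'\neq G$. Lemma \ref{lem:reflect} gives $G''\supsetneq G'$ such that $G''/G'$ is countably generated, and $G''/G'$ and $G/G''$ are pseudoconvex. By Proposition \ref{prop:countable}, the extension $F/s(G')$ of $G/G'$ by $\cO$ splits over $G''/G'$. Hence $s$ extends to $G''$, a contradiction. This proves the case $j=1$.

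For higher $j$, take an exact sequence $0\to G_1\to P\to G\to0$, where $P$ is a sum of sheaves $\C_B$. By Proposition \ref{prop:examples} (i), $P$ is pseudoconvex, and hence so is $G_1$. We have $\Ext^{j+1}(G,\cO)\simeq\Ext^j(G_1,\cO)$ for $j\geq1$, and we conclude by induction.
\end{proof}

\begin{cor}
On any complex manifold $X$, the complex $\mathrm R\mathcal Hom_\C(\cO_X,\cO_X)$ is concentrated in degree $0$.
\end{cor}
\begin{proof}
For a ball $B$ we have $\Ext^j(\cO|_B,\cO|_B)\simeq\Ext^j(\cO_B,\cO)$, and $\cO_B$ is pseudoconvex.
\end{proof}

\subsection{Endomorphisms of $\cO_X$}

\begin{thm}\label{thm:main}
Let $X$ be a connected Stein manifold. For every $\C$-linear map $T\colon\cO(X)\to\cO(X)$, there is a $\C$-linear morphism of sheaves $P\colon\cO_X\to\cO_X$ which induces $T$ on global sections.
\end{thm}
\begin{proof}
Suppose first that $X=U$ is a connected pseudoconvex open subset of $\C^n$. Consider the exact sequence
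$$0\to\cO(U)\otimes\C_U\to\cO_U\to G\to0.$$
By Proposition \ref{prop:examples} (ii) and Theorem \ref{thm:van}, $\Ext^1(G,\cO)=0$. Hence the map
$$\End(\cO|_U)=\Hom(\cO_U,\cO)\longrightarrow\Hom\bigl(\cO(U)\otimes\C_U,\cO\bigr)=\End_\C\bigl(\cO(U)\bigr)$$
is surjective.

In general, embed $X$ as a closed submanifold of some $\C^n$ \cite[\S5.3]{H}. By \cite{DG} and \cite{Si}, there are a connected Stein open neighborhood $U$ of $X$ and a holomorphic retraction $r\colon U\to X$. By the first case, the map $f\mapsto T(f|_X)\circ r$ on $\cO(U)$ is induced by an endomorphism $\widetilde P$ of $\cO|_U$. For an open set $\Omega\subset X$ and $g\in\cO_X(\Omega)$, put
$$Pg=\widetilde P(g\circ r)|_\Omega.$$
This defines a $\C$-linear morphism of sheaves, and $Pg=Tg$ for $g\in\cO(X)$.
\end{proof}

\begin{cor}
Let $X$ be a complex manifold of dimension $n\geq1$. The morphism $\cD^\infty_X\to\mathcal End_\C(\cO_X)$ is not surjective on any stalk.
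\end{cor}
\begin{proof}
The assertion is local, so we may assume $X=\C^n$. Choose a linear endomorphism $T$ of $\cO(\C^n)$ which vanishes on polynomials and sends $e^{z_1}$ to $1$. Let $P$ be given by Theorem \ref{thm:main}. Every germ of $P$ is non-zero and annihilates the polynomials. Since polynomials are dense in $\cO(B)$, the operator $P$ is discontinuous on $\cO(B)$ for every ball $B$. Hence no germ of $P$ belongs to $\cD^\infty_X$.
\end{proof}

\begin{thebibliography}{SKK}

\bibitem[AB]{AB} K. Ardakov and O. Ben-Bassat, \emph{Bounded linear endomorphisms of rigid analytic functions}, Proc. Lond. Math. Soc. (3) \textbf{117} (2018), 881--900.

\bibitem[B]{B} I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

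\bibitem[DG]{DG} F. Docquier and H. Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. \textbf{140} (1960), 94--123.

\bibitem[E]{E} P. C. Eklof, \emph{Homological algebra and set theory}, Trans. Amer. Math. Soc. \textbf{227} (1977), 207--225.

\bibitem[F]{F} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[H]{H} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[I]{I} R. Ishimura, \emph{Homomorphismes du faisceau des germes de fonctions holomorphes dans lui-m\^eme et op\'erateurs diff\'erentiels}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{32} (1978), 301--312.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[LR]{LR} A. H. Lightstone and A. Robinson, \emph{Nonarchimedean Fields and Asymptotic Expansions}, North-Holland, 1975.

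\bibitem[N]{N} J. von Neumann, \emph{Die Eindeutigkeit der Schr\"odingerschen Operatoren}, Math. Ann. \textbf{104} (1931), 570--578.

\bibitem[P]{P} J. Peetre, \emph{Une caract\'erisation abstraite des op\'erateurs diff\'erentiels}, Math. Scand. \textbf{7} (1959), 211--218; correction, ibid. \textbf{8} (1960), 116--120.

\bibitem[PS]{PS} F. Prosmans and J.-P. Schneiders, \emph{A topological reconstruction theorem for $\cD^\infty$-modules}, Duke Math. J. \textbf{102} (2000), 39--86; arXiv:math/9907012.

\bibitem[RW]{RW} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.

\bibitem[SKK]{SKK} M. Sato, T. Kawai and M. Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math. \textbf{287}, Springer, 1973, 265--529.

\bibitem[Sch]{Sch} H. H. Schaefer, \emph{Topological Vector Spaces}, Springer, 1971.

\bibitem[Se]{Se} J.-P. Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. \textbf{29} (1955), 9--26.

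\bibitem[Si]{Si} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. \textbf{38} (1976), 89--100.

\end{thebibliography}

\end{document}
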